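# Nearly optimal single-source oblivious routing in balanced digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ene, Miller, Pachocki and Sidford showed that every $\alpha$-balanced digraph on $n$ vertices has a single-source oblivious routing with competitive ratio $O(\alpha\log^3 n/\log\log n)$. We improve this to $O(\alpha\log n\log\log n)$, for arbitrary capacities. We also prove a lower bound of $\Omega(\alpha\log(n/\alpha^2))$. For $\alpha\le n^{1/2-\varepsilon}$, the two bounds determine the worst-case ratio up to a factor $O(\log\log n)$.

## 1. Introduction

Let $G=(V,E,w)$ be a strongly connected digraph with positive capacities and without loops or parallel arcs. Write $\delta^+S$ and $\delta^-S$ for the arcs leaving and entering $S\subseteq V$. The graph is *$\alpha$-balanced* if $w(\delta^+S)\le\alpha\,w(\delta^-S)$ for all $S$. It is *Eulerian* if it is $1$-balanced, that is, if $w$ is a circulation.

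Fix a source $s$. An *oblivious routing* $f$ specifies a nonnegative unit $s$–$v$ flow $f(v,\cdot)$ for each $v\ne s$. A demand $D\in\mathbb R_{\ge0}^{V\setminus\{s\}}$ is *feasible* if some flow $0\le g\le w$ has net inflow $D_v$ at every $v\neq s$. The *competitive ratio* of $f$ is
$$\max_{D\text{ feasible}}\ \max_{e\in E}\ \frac1{w(e)}\sum_{v\ne s}D_vf(v,e).$$

### Previous results

For undirected graphs, Räcke [R08] obtained ratio $O(\log n)$, even with many sources. Hajiaghayi, Kleinberg, Leighton and Räcke [HKLR07] proved an $\Omega(\log n)$ lower bound for a single source. For general digraphs, the worst-case single-source ratio is $\Omega(\sqrt n)$ by Azar et al. [ACFKR04] and $O(\sqrt n\log n)$ by [HKLR07].

Ene, Miller, Pachocki and Sidford [EMPS16] introduced balance. Their main theorem gives ratio
$$O(\alpha\log^3n/\log\log n).$$
To my knowledge this is still the best upper bound, even for $\alpha=1$. It is the result cited in recent work on Eulerian digraphs [GSS26]. The lower-bound examples above give $\Omega(\alpha+\log n)$ for $\alpha\le\sqrt n$, once return arcs are added to the directed one.

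### New results

**Theorem 1.** Every $\alpha$-balanced digraph on $n\ge3$ vertices has, from every source, an oblivious routing with competitive ratio $O(\alpha\log n\log\log n)$. For rational capacities, such a routing can be computed in polynomial time.

**Theorem 2.** For all $\alpha\ge1$ and $n\ge48\alpha^2$, there are an $\alpha$-balanced digraph with at most $n$ vertices and a source from which every oblivious routing has competitive ratio at least
$$\frac\alpha8\log_2\frac{n}{12\alpha^2}.$$

For fixed $\varepsilon>0$ and $\alpha\le n^{1/2-\varepsilon}$, the product $\alpha\log n$ is therefore necessary. Whether the remaining $\log\log n$ factor can be removed is left open.

### Method

The routing of [EMPS16] is a mixture of low-stretch arborescences, built by recursive clustering. We do not use arborescences, and we make no claim about their stretch. Instead, we draw random radii and, for each radius $\rho$, random vertex scores. Each destination chooses one walk ending at it. The walk maximizes a weighted sum, over all $\rho$, of the best score met in its last $\rho$ steps. The vertices attaining these scores serve as waypoints.

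Three ingredients show that adjacent destinations choose similar waypoints.

1. The radii form a Poisson process. This makes the loss from shrinking all radii by one telescope.
2. The scores include potentials chosen by a variational problem. These bound the ends of the telescoping sums by a single monotone sequence of range $O(\log n)$.
3. Demands are nonnegative, so a slowly varying upper bound on the routing suffices. We obtain one at each scale by deleting the much smaller radii.

Exponential scores come from Miller, Peng and Xu [MPX13] and are also used in [EMPS16]. Telescoping logarithmic growth over scales follows Fakcharoenphol, Rao and Talwar [FRT04]. The passage from congestion to lengths follows [R08]. The potentials are modelled on matrix scaling. The lower bound is a multilevel version of the example in [ACFKR04].

## 2. Reduction to a bound on total load

For $F:V\to\mathbb R_{\ge0}$, define
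$$\|F\|=\max_{D\text{ feasible}}\sum_{v\ne s}D_vF(v).$$
This functional is monotone, subadditive and positively homogeneous, and it ignores $F(s)$. The competitive ratio of $f$ is $\max_e\|f(\cdot,e)\|/w(e)$.

Sections 3–6 prove the following statement, where $\gamma(N)=c_0\ln N\,\ln\ln(8N)$ for an absolute constant $c_0$.

**Proposition 3.** Every strongly connected Eulerian digraph on $N\ge2$ vertices has, from every source, a routing $f$ with
$$\sum_{e\in E}\|f(\cdot,e)\|\le\gamma(N)\,w(E).$$

**Proof of Theorem 1 from Proposition 3.**

*Step 1: Eulerian graphs, with dependence on the capacities.* Put $W=w(E)/\min_ew(e)$. We show that ratio $2\gamma(n+W)$ is achievable.

Cancelling cycles only decreases a flow, so we may restrict to the compact convex set of routings with values in $[0,1]$. By the minimax theorem, it suffices to do the following. Given $\ell\ge0$ with $\sum_e\ell_ew(e)=w(E)$, find $f$ with
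$$\sum_e\ell_e\|f(\cdot,e)\|\le2\gamma(n+W)\,w(E).$$

Subdivide each arc $e$ into $\lfloor\ell_e\rfloor+1$ arcs of capacity $w(e)$. The new graph is Eulerian, has at most $n+W$ vertices, and has total capacity at most $2w(E)$. Apply Proposition 3 to it. A flow to an original vertex is constant along each subdivided arc, and feasible demands of $G$ remain feasible. So the induced routing in $G$ is as required.

*Step 2: arbitrary Eulerian graphs.* Write $w=\sum_C\lambda_C\mathbf 1_C$, using at most $n^2$ simple directed cycles with weights $\lambda_C>0$. Put $M=n^3$. For $t\in\mathbb Z$, let $T_t$ be the set of vertices reachable from $s$ using arcs of cycles of weight at least $M^t$. The sets $V_t=T_t\setminus T_{t+1}$ partition $V\setminus\{s\}$. Define circulations
$$w_t=\sum_{C:\ \lambda_C\ge M^{t-1}}\min(\lambda_C,M^{t+2})\,\mathbf 1_C .$$
For each cycle $C$, the three largest admissible $t$ contribute at most $3\lambda_C$. The others form a geometric series with sum at most $2\lambda_C$. Hence $\sum_tw_t\le5w$.

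Let $D$ be feasible for $w$. Only cycles of weight less than $M^{t+1}$ leave $T_{t+1}$, so
$$D(V_t)\le w(\delta^+T_{t+1})\le M^{t+2}.$$
We claim that $D(S\cap V_t)\le2w_t(\delta^-S)$ for every $S\subseteq V\setminus\{s\}$ that meets $V_t$. This is immediate if a cycle of weight at least $M^{t+2}$ enters $S$. Otherwise,
$$D(S\cap V_t)\le w(\delta^-S)\le w_t(\delta^-S)+n^3M^{t-1}\le2w_t(\delta^-S),$$
where the last step holds because some cycle of weight at least $M^t$ enters $S$. By max-flow min-cut, $\frac12D|_{V_t}$ is feasible for $w_t$.

For each nonempty $V_t$, route its vertices by applying Step 1 to the component of $s$ in the support of $w_t$. In that component $W\le n^{12}$. The total load on $e$ is at most
$$\sum_t4\gamma(n+n^{12})\,w_t(e)\le20\gamma(n+n^{12})\,w(e).$$

*Step 3: balanced graphs.* An $\alpha$-balanced graph has a circulation $w'$ with $w\le w'\le\alpha w$. This is a case of Hoffman's circulation theorem and is also proved in [EMPS16]. Demands feasible for $w$ are feasible for $w'$. So the routing for $w'$ has ratio at most $20\alpha\gamma(n+n^{12})$ for $w$.

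*Step 4: computation.* By linear programming duality, $\|f(\cdot,e)\|$ is the minimum of
$$\sum_{(u,v)\in E}w(u,v)\,(F(v)-F(u))_+$$
over all $F$ with $F(s)=0$ and $F(v)\ge f(v,e)$ for $v\neq s$. An optimal routing is therefore the solution of a linear program of polynomial size, as in [ACFKR04, AC03]. ∎

## 3. The random construction

In Sections 3–6, $G$ is Eulerian with $N\ge2$ vertices, scaled so that $w(E)=1$. Let $\mu(v)$ be the total capacity entering $v$, which equals the total capacity leaving $v$. Then $\mu$ is a probability measure, and we write $\langle F\rangle=\sum_v\mu(v)F(v)$.

Let $d(u,v)$ be the least number of arcs on a directed $u$–$v$ path. Put $B(v,r)=\{z:d(z,v)\le r\}$.

### Parameters

Set
$$H=5\ln N+3,\qquad m=\lceil\log_2(48H)\rceil,\qquad Q=2^m,\qquad K=\lceil\log_QN\rceil,\qquad b(\rho)=\rho^{1-1/m}.$$
Thus $m\ge9$, $Q\ge48H$, $1\le K\le H$, and $b(Q^j)=2^{-j}Q^j$. We will obtain total load $O(mH)$.

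### Noise

A *noise vector* $X\in\mathbb R^V$ has independent coordinates. For $z\ne s$, $X(z)$ is exponential with mean one. The coordinate $X(s)$ is such an exponential plus $3\ln N$.

Put $X^*=1+\max_zX(z)$. Then $\mathbb Ee^{X^*/2}\le2e^{1/2}N^{5/2}\le e^{H/2}$. Jensen's inequality gives
$$\mathbb EX^*\le H,\qquad \mathbb Ee^{\theta X^*}\le e^{\theta H}\quad(0\le\theta\le\tfrac12).\tag{1}$$

### Potentials

For $0\le j\le K$, let $\mathcal P_j$ be the set of functions $p:V\to\mathbb R$ with
$$p(u)\le p(v)+Q^{-j}\quad\text{for every arc }(u,v).$$
Every $p\in\mathcal P_j$ satisfies
$$p(z)\le p(v)+1\quad\text{for }z\in B(v,Q^j).\tag{2}$$
Define
$$\Psi_j(p)=\sum_v\mu(v)\Big(\mathbb E\max_{z\in B(v,Q^j)}\big(X(z)+p(z)\big)-p(v)\Big),\qquad h_j=\min_{p\in\mathcal P_j}\Psi_j(p).$$
The function $\Psi_j$ is continuous and invariant under adding a constant to $p$. By strong connectivity, $\mathcal P_j$ is compact modulo constants. So the minimum is attained, and we fix a minimizer $p_j$.

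As $j$ increases, the class $\mathcal P_j$ shrinks and the balls grow. Together with (1) and (2), this gives
$$0\le h_0\le h_1\le\dots\le h_K\le H.\tag{3}$$

### Radii and scores

Let $\Pi$ be a Poisson process on $[1,Q^K)$ with intensity $2\,d\rho/\rho$. Give each $\rho\in\Pi$ an independent noise vector $X_\rho$ and the score function
$$\xi_\rho=X_\rho+p_{k+1},\qquad\text{where }Q^k\le\rho<Q^{k+1}.$$
Conditioning on $\Pi$, or on part of it, will always mean conditioning on the radii only.

### Selections

A *backward walk from $v$* is an infinite sequence $P=(P_0,P_1,\dots)$ with $P_0=v$ and $(P_{a+1},P_a)\in E$ for all $a$. For real $r\ge0$, put $P[r]=\{P_a:a\le r\}$. Note that $v\in P[r]\subseteq B(v,r)$.

Let $A\subseteq\Pi$, and let $t\ge0$ be at most every element of $A$. A *$(v,t)$-selection on $A$* is a tuple $(z_\rho)_{\rho\in A}$ for which a single backward walk $P$ from $v$ satisfies
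$$z_\rho\in P[\rho-t]\quad\text{for all }\rho\in A.$$
We call $P$ a *witness*. The *value* of a tuple is $\sum_{\rho\in A}b(\rho)\xi_\rho(z_\rho)$. The maximum value of a $(v,t)$-selection is
$$U_A(v,t)=\max_P\sum_{\rho\in A}b(\rho)\max_{P[\rho-t]}\xi_\rho ,$$
which is nonincreasing in $t$.

The set of selections is finite and nonempty, and it does not depend on the noise. Distinct tuples almost surely have distinct values. We write $z^A(v)$ for the optimal $(v,0)$-selection.

Starting a backward walk with the reverse of a shortest $z$–$v$ path gives the following.

**Extension property.** If $d(z,v)\le\sigma$, then every $(z,t+\sigma)$-selection is a $(v,t)$-selection, with a witness $P$ such that $z\in P[\sigma]$.

## 4. The loss from shrinking the radii

Define
$$L(A)=\big\langle U_A(\cdot,0)-U_A(\cdot,1)\big\rangle\ge0 .$$
Put $\Delta_0=4H$ and, for $1\le j<K$,
$$\Delta_j=2\sum_{k=j}^{K-1}2^{j-k}\,(h_{k+1}-h_{j-1}+1).$$
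For fixed $a=k-j$, (3) shows that the differences $h_{j+a+1}-h_{j-1}$ sum over $j$ to at most $(a+2)H$. Therefore
$$\sum_{j=0}^{K-1}\Delta_j\le4H+2\sum_{a\ge0}2^{-a}\big((a+2)H+K\big)\le20H.\tag{4}$$

**Lemma 4.** For $0\le j<K$ and every fixed measurable set $\Omega\subseteq[Q^j,Q^K)$,
$$\mathbb E\,L(\Pi\cap\Omega)\le2^{-j}\Delta_j .$$

**Proof.** Write $A=\Pi\cap\Omega$, $U=U_A$, $\bar U=\mathbb EU$ and $\beta_0=b(Q^j)$.

We use the Mecke formula [LP17, Theorem 4.1]. It states that for nonnegative measurable $\Phi$,
$$\mathbb E\sum_{\rho\in A}\Phi(\rho,X_\rho,A\setminus\{\rho\})=\int_\Omega\mathbb E\,\Phi(\rho,X,A)\,\frac{2\,d\rho}\rho .$$
Here the radii in the third argument carry their noise vectors, and $X$ is a fresh independent noise vector.

*Step 1: inserting one more radius.* For $j\le k<K$, $\beta\ge0$ and $r\geq 0$, define
$$U_k(v,t;\beta,r)=\max_P\Big[\sum_{\rho\in A}b(\rho)\max_{P[\rho-t]}\xi_\rho+\beta\max_{P[r]}(X+p_{k+1})\Big].$$
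For $\beta>0$, define
$$g_k(v,t;\beta,r)=\frac{\mathbb EU_k(v,t;\beta,r)-\bar U(v,t)}\beta .$$
The function $g_k$ is nondecreasing in $r$. It is also nondecreasing in $\beta$, because the numerator is convex in $\beta$ and vanishes at $\beta=0$.

Put $\bar g_k(v)=\mathbb E\max_{B(v,Q^{k+1})}(X+p_{k+1})$. For $r\le Q^{k+1}$, the inclusions $v\in P[r]\subseteq B(v,r)$, together with (1) and (2), give
$$p_{k+1}(v)\le g_k(v,t;\beta,r)\le\bar g_k(v)\le p_{k+1}(v)+H.\tag{5}$$
By the choice of $p_{k+1}$,
$$\langle\bar g_k\rangle=h_{k+1}+\langle p_{k+1}\rangle.\tag{6}$$

*Step 2: telescoping.* Fix an integer $\tau$ with $0\le\tau\le Q^j-1$, and let $t$ increase from $\tau$ to $\tau+1$. Write each radius as $\rho=l+\theta$, with $l$ an integer and $0\le\theta<1$. The integer $\lfloor\rho-t\rfloor$ drops exactly once, from $l-\tau$ to $l-\tau-1$, at time $\tau+\theta$. Almost surely these times are distinct for distinct radii.

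Thus $U(v,\tau)-U(v,\tau+1)$ is a sum of nonnegative jumps, one for each radius. By the Mecke formula, its expectation is
$$\int_\Omega\frac{2b(\rho)}\rho\Big[g_k\big(v,\tau+\theta;b(\rho),l-\tau\big)-g_k\big(v,\tau+\theta;b(\rho),l-\tau-1\big)\Big]d\rho,$$
where $k$ is determined by $Q^k\le\rho<Q^{k+1}$. The bracket is nonnegative. So we may enlarge $\Omega$ to $[Q^j,Q^K)$ and replace $b(\rho)/\rho$ by its upper bound $2^{-k}$.

Fix $k$ and $\theta$, and put
$$T(l)=g_k\big(v,\tau+\theta;b(l+\theta),l-\tau-1\big).$$
By monotonicity in $\beta$, the bracket is at most $T(l+1)-T(l)$. Its sum over $Q^k\le l<Q^{k+1}$ is therefore at most $T(Q^{k+1})-T(Q^k)$. Bound the first term from above by (5), and the second from below by monotonicity in $\beta$ and $r$. This gives
$$\bar U(v,\tau)-\bar U(v,\tau+1)\le\sum_{k=j}^{K-1}2^{1-k}\int_0^1\Big[\bar g_k(v)-g_k\big(v,\tau+\theta;\beta_0,Q^j-\tau-1\big)\Big]d\theta.\tag{7}$$
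In particular, by (5),
$$\bar U(v,\tau)-\bar U(v,\tau+1)\le4H2^{-j}=4HQ^{-j}\beta_0 .\tag{8}$$
Taking $\tau=0$ in (8) proves the lemma for $j=0$.

*Step 3: a better lower bound on $g_k$, on average.* Let $j\ge1$. Put
$$\sigma=Q^{j-1},\qquad\varphi(z)=\bar U(z,\sigma+1)/\beta_0 .$$
For an arc $(u,v)$, the extension property and (8) give
$$\varphi(u)\le\bar U(v,\sigma)/\beta_0\le\varphi(v)+4HQ^{-j}.$$
Since $Q\ge4H+1$, the function $q=p_{k+1}+\varphi$ belongs to $\mathcal P_{j-1}$ for every $k\ge j$. Hence $\Psi_{j-1}(q)\ge h_{j-1}$.

Let $0\le\theta\le1$ and $z\in B(v,\sigma)$. Since $\sigma\le Q^j-1$, the extension property also gives
$$U_k(v,\theta;\beta_0,Q^j-1)\ge U(z,\sigma+1)+\beta_0\big(X(z)+p_{k+1}(z)\big).$$
With $X$ fixed, average over $A$ and its noise. Then maximize over $z$, and finally average over $X$. The result is
$$\mathbb EU_k(v,\theta;\beta_0,Q^j-1)\ge\beta_0\,\mathbb E\max_{B(v,\sigma)}(X+q).$$
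On the other hand, summing (8) over $\tau=0,\dots,\sigma$ gives
$$\bar U(v,\theta)/\beta_0\le\bar U(v,0)/\beta_0\le\varphi(v)+4H(\sigma+1)Q^{-j}\le\varphi(v)+1 .$$
Combining the last two displays and averaging over $v$,
$$\big\langle g_k(\cdot,\theta;\beta_0,Q^j-1)\big\rangle\ge\Psi_{j-1}(q)+\langle q\rangle-\langle\varphi\rangle-1\ge h_{j-1}+\langle p_{k+1}\rangle-1 .$$

Now average (7) over $v$, with $\tau=0$, and apply this bound and (6). The terms $\langle p_{k+1}\rangle$ cancel, leaving $\mathbb EL(A)\le2^{-j}\Delta_j$. ∎

## 5. Stability of the optimal selection

### Moving the destination

**Lemma 5.** Fix the radii $A$, an element $\rho\in A$, and nonempty families $\mathcal F\subseteq\mathcal F'\subseteq V^A$. Let $z,z'$ be the optimal tuples of the two families, with values $U,U'$. Then, over the noise,
$$\Pr[z_\rho\ne z'_\rho]\le\mathbb E[U'-U]/b(\rho).$$

**Proof.** By adding tuples one at a time and using a union bound, we may assume $\mathcal F'=\mathcal F\cup\{\zeta\}$. Put $y=\zeta_\rho$. Condition on all noise except the exponential variable $x$ in $X_\rho(y)$, and divide all values by $b(\rho)$.

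If every tuple has $\rho$-coordinate $y$, the probability is zero. Otherwise, the best tuple with a different $\rho$-coordinate has a value $c$ that does not depend on $x$ and is the same in both families. The best tuples with $\rho$-coordinate $y$ have values $a+x$ and $a'+x$, where $-\infty\le a\le a'$.

The density of $x$ at any real $t$ is at most $\Pr[x>t]$. Hence
$$\Pr[z_\rho\ne z'_\rho]=\Pr[c-a'<x<c-a]\le\int_{c-a'}^{c-a}\Pr[x>t]\,dt .$$
The integral equals $\mathbb E[\max(c,a'+x)-\max(c,a+x)]$, as required. ∎

For an arc $(u,v)$, every $(u,1)$-selection is both a $(u,0)$-selection and a $(v,0)$-selection. Two applications of Lemma 5 give, for fixed radii,
$$\Pr[z^A_\rho(u)\ne z^A_\rho(v)]\le\frac{\mathbb E\,[U_A(u,0)+U_A(v,0)-2U_A(u,1)]}{b(\rho)} .$$
Because $G$ is Eulerian, the tail and the head of an arc drawn from $w$ both have law $\mu$. So, still for fixed radii,
$$\sum_{(u,v)\in E}w(u,v)\Pr[z^A_\rho(u)\ne z^A_\rho(v)]\le\frac{2\,\mathbb EL(A)}{b(\rho)}.\tag{9}$$

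### Deleting small radii

For $0\le i<mK$, call $[2^i,2^{i+1})$ *cell $i$*. A cell is *occupied* if it meets $\Pi$, and in that case $\rho_i$ denotes its smallest radius. Each cell is empty with probability $1/4$, independently of the others. Define
$$\mathcal R_i=\{\rho_{i'}:i'\ge i,\ i'\text{ occupied}\},\qquad j(i)=\max(\lfloor i/m\rfloor-1,\,0),\qquad\Pi_j=\Pi\cap[Q^j,Q^K).$$
The set $\mathcal R_i$ is contained in, and determined by, $\Pi_{j(i)}$. Summing a geometric series and using $i/m<j(i)+2$ gives
$$\sum_{\rho\in\mathcal R_i}\frac1{b(\rho)}\le\frac3{b(2^i)}\le12\cdot2^{j(i)-i}.\tag{10}$$

Let $Z_i(v)$ be the restriction of $z^\Pi(v)$ to $\mathcal R_i$. Let $\tilde Z_i(v)$ be the restriction of $z^{\Pi_{j(i)}}(v)$ to $\mathcal R_i$.

**Lemma 6.** For every cell $i$, vertex $v$ and tuple $\zeta\in V^{\mathcal R_i}$,
$$\Pr[Z_i(v)=\zeta\mid\Pi_{j(i)}]\le3\Pr[\tilde Z_i(v)=\zeta\mid\Pi_{j(i)}].$$

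**Proof.** Write $j=j(i)$. If $j=0$, then $Z_i=\tilde Z_i$. So assume $j\ge1$, in which case $2^i\ge Q^{j+1}$.

Call the radii below $Q^j$ *small*. Condition also on the small radii and their noise vectors, and put
$$\eta=\sum_{\rho\text{ small}}b(\rho)X^*_\rho .$$
Let $\rho$ be small, and let $p$ be the potential in $\xi_\rho$. By (2), any vertex in $B(v,\rho)$ has score at most $p(v)+X_\rho^*$. The vertex $v$ itself has score at least $p(v)$. Moreover, any $(v,0)$-selection on $\Pi_j$ extends to one on $\Pi$ by choosing $v$ at every small radius. It follows that the restriction of $z^\Pi(v)$ to $\Pi_j$ has value at least $U_{\Pi_j}(v,0)-\eta$.

Suppose $Z_i(v)=\zeta$. For each $\rho\in\mathcal R_i$, increase $X_\rho(\zeta_\rho)$ by $\eta/b(\rho)$. The restricted tuple just considered gains at least $\eta$ more than any tuple that disagrees with $\zeta$. So after this translation $\tilde Z_i(v)=\zeta$, apart from a null set of ties.

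The translation multiplies the exponential density by $\exp(-\eta\sum_{\rho\in\mathcal R_i}1/b(\rho))$. By (10), under the present conditioning,
$$\Pr[Z_i(v)=\zeta]\le e^{3\eta/b(Q^{j+1})}\,\Pr[\tilde Z_i(v)=\zeta].$$

The probability on the right does not depend on the small radii or their noise, and these are independent of $\Pi_j$. It remains to average the exponential factor. Put $\theta(\rho)=3b(\rho)/b(Q^{j+1})$. Then
$$\theta(\rho)\le\frac6Q\le\frac1{8H}\quad(\rho\le Q^j),\qquad\int_1^{Q^j}\theta(\rho)\frac{d\rho}\rho\le\frac{12}Q .$$
By (1), $\mathbb Ee^{\theta(\rho)X^*}-1\le2H\theta(\rho)$ in this range. The moment generating function of a compound Poisson sum now gives
$$\mathbb Ee^{3\eta/b(Q^{j+1})}=\exp\Big(\int_1^{Q^j}\big(\mathbb Ee^{\theta(\rho)X^*}-1\big)\frac{2\,d\rho}\rho\Big)\le e^{48H/Q}<3.\qquad∎$$

## 6. Proof of Proposition 3

### The routing

Fix a shortest path for every ordered pair of vertices. For every cell $i$, occupied or not, put
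$$R_i=\min\big(\{\rho\in\Pi:\rho\ge2^{i+1}\}\cup\{Q^K\}\big).$$

To route to $v$, let $z=z^\Pi(v)$. Start at $s$ and process the occupied cells in decreasing order. At cell $i$, let $y$ be the current vertex.

- If $d(y,z_{\rho_i})\le R_i$, move to $z_{\rho_i}$ along the fixed shortest path.
- Otherwise, stay at $y$.

Call the path traversed *segment $i$*. It is empty if we stay or if the cell is unoccupied. After all cells are processed, follow the fixed shortest path to $v$, and call this the *final segment*.

Let $f(v,e)$ be the expected number of times this random $s$–$v$ walk uses $e$. Then $f$ is an oblivious routing. We have $f=f_*+\sum_if_i$, where $f_i(v,e)$ is the probability that segment $i$ uses $e$, and $f_*(v,e)$ is the same probability for the final segment.

We use two bounds on the load functional:
$$\|F\|\le\langle F\rangle,\qquad\|F\|\le F(s)+\sum_{(u,v)\in E}w(u,v)\,(F(v)-F(u))_+ .\tag{11}$$
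The first holds because a feasible demand has $D_v\le\mu(v)$. For the second, let $0\le g\le w$ be a flow meeting $D$. Then
$$\sum_vD_v\,(F(v)-F(s))=\sum_{(u,v)\in E}g(u,v)\,(F(v)-F(u)),$$
and $\sum_vD_v\le1$.

### The final segment

Let $P$ be a witness for $z$. We claim that after an occupied cell $i$ is processed, the current vertex lies in $P[\rho_i]$.

This is clear whenever we move. We always move at the first cell processed, since there $R_i=Q^K\ge N$. At a later cell, induction gives $y=P_a$ with $a\le R_i$, and we have $z_{\rho_i}=P_{a'}$ with $a'\le\rho_i$. If $a\ge a'$, then $d(y,z_{\rho_i})\le a-a'\le R_i$, and we move. So if we stay, then $a<a'\le\rho_i$. This proves the claim.

The final segment therefore has length at most $\min(\Pi\cup\{Q^K\})$. This variable exceeds $r\ge1$ with probability at most $r^{-2}$, so its mean is at most $2$. The first bound in (11) gives
$$\sum_e\|f_*(\cdot,e)\|\le2.\tag{12}$$

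### Segment $i$

Fix $i$ and write $j=j(i)$. Segment $i$ is determined by the radii $\Pi_j$ and the tuple $Z_i(v)$, through a rule that does not otherwise involve $v$. For any input tuple, this rule returns a simple path with at most $R_i$ arcs.

Apply the same rule to $\tilde Z_i(v)$, for every $v$ including $s$. Let $F_i(v,e)$ be the probability that the resulting path uses $e$. Lemma 6 gives $f_i\le3F_i$. By monotonicity and (11),
$$\sum_e\|f_i(\cdot,e)\|\le3\sum_eF_i(s,e)+3\sum_{(u,v)\in E}w(u,v)\sum_e\big(F_i(v,e)-F_i(u,e)\big)_+ .\tag{13}$$

*The first sum.* Suppose $X_\rho(y)<3\ln N-1$ for all $\rho\in\Pi$ and all $y\ne s$. By (2), $s$ then has the highest score in $B(s,\rho)$ for every radius $\rho$. So $\tilde Z_i(s)$ is the constant tuple $s$, and its path is empty.

Since $\mathbb E|\Pi|=2mK\ln2$, the supposition fails with probability at most $4mK/N^2$. Hence
$$\sum_eF_i(s,e)\le4mK/N.\tag{14}$$

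*The second sum.* Equal tuples give equal paths, so
$$\sum_e\big(F_i(v,e)-F_i(u,e)\big)_+\le\mathbb E\big[R_i\,\mathbf 1\{\tilde Z_i(u)\ne\tilde Z_i(v)\}\big].$$
Condition on $\Pi_j$, which determines $R_i$. Take a union bound over $\rho\in\mathcal R_i$, and apply (9) and (10). This shows that the second sum in (13) is at most
$$24\cdot2^{j-i}\ \mathbb E[R_i\,L(\Pi_j)].$$

For $0\le l\le mK-1-i$, let $\mathcal A_l$ be the event that cells $i+1,\dots,i+l$ are all empty. Then
$$\Pr[\mathcal A_l]=4^{-l},\qquad R_i\le\sum_l2^{i+l+2}\,\mathbf 1_{\mathcal A_l}.$$
Conditioned on $\mathcal A_l$, the process $\Pi_j$ is distributed as $\Pi\cap\Omega$, where $\Omega=[Q^j,Q^K)\setminus[2^{i+1},2^{i+l+1})$. Lemma 4 therefore gives
$$\mathbb E[R_i\,L(\Pi_j)]\le\sum_{l\ge0}2^{i+l+2}\,4^{-l}\,2^{-j}\Delta_j=8\cdot2^{i-j}\Delta_j .$$
So the second sum in (13) is at most $192\,\Delta_{j(i)}$.

### Summing over the cells

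There are $mK$ cells, and each $j$ equals $j(i)$ for at most $2m$ of them. Combining (4), (12), (13) and (14),
$$\sum_e\|f(\cdot,e)\|\le2+\frac{12(mK)^2}N+3\cdot192\cdot2m\cdot20H .$$
Since $mK\le\log_2N+m=O(\log N)$, the middle term is $O(1)$. The total is $O(mH)=O(\ln N\,\ln\ln(8N))$. This proves Proposition 3, and with it Theorem 1. ∎

## 7. Proof of Theorem 2

Let $a$ be the largest power of two with $a\le\alpha$. Let $q$ be the largest power of two with $3q^2\le n$. Then $a>\alpha/2$ and $q>\sqrt{n/12}\ge2a$.

**The graph.** In the affine plane $\mathbb F_q^2$, choose $a$ slopes and take all $aq$ lines with those slopes. Each point lies on $a$ chosen lines, and two distinct lines share at most one point.

Split each chosen line in half repeatedly, until the parts have size $a$. This gives a binary tree for each line. We call its nodes *blocks*, and view each block as a set of points.

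The vertices of the graph are $s$, the points, and the blocks. Their number is $1+q^2+aq(2q/a-1)\le3q^2\le n$. The arcs are:

- from $s$ to each point, with capacity $1$;
- from each point to each of the $a$ leaf blocks containing it, with capacity $1$;
- from each non-root block $Y$ to its parent, with capacity $|Y|$;
- from each root block to $s$, with capacity $q$.

The graph is strongly connected. Multiplying the capacities of the arcs leaving $s$ by $a$ gives a circulation $w'$ with $w\le w'\le aw$. Hence, for every $S$,
$$w(\delta^+S)\le w'(\delta^+S)=w'(\delta^-S)\le\alpha\,w(\delta^-S),$$
so the graph is $\alpha$-balanced.

**The demands.** Fix a point $x$. Put demand $|Y|/2$ on every non-leaf block $Y$ containing $x$.

This demand is feasible. For each such $Y$, let $Y'$ be its child not containing $x$. Send one unit from $s$ through each point of $Y'$, and then up the tree to $Y$. The sets $Y'$ belonging to one line are pairwise disjoint. Those belonging to different lines are also disjoint, because the lines meet only at $x$. So each point carries at most one unit, and the arc leaving any block carries at most the size of that block.

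**The bound.** Let $f$ be a routing with competitive ratio $\Gamma$. The load that this demand places on the arc $(s,x)$ gives
$$\sum_{\text{non-leaf }Y\ni x}\frac{|Y|}2\,f\big(Y,(s,x)\big)\le\Gamma.\tag{15}$$

For a block $Y$, consider the vertex set consisting of $Y$, its descendant blocks and its points. The only arcs entering this set are the arcs $(s,x)$ with $x\in Y$. Hence $\sum_{x\in Y}f(Y,(s,x))\ge1$.

Now sum (15) over all $q^2$ points. There are $\log_2(q/a)$ levels of non-leaf blocks, and the sizes of the blocks at each level sum to $aq^2$. Thus
$$q^2\,\Gamma\ge\sum_{\text{non-leaf }Y}\frac{|Y|}2=\frac{aq^2}2\log_2\frac qa .$$
It follows that
$$\Gamma\ge\frac a2\log_2\frac qa\ge\frac\alpha8\log_2\frac n{12\alpha^2}.\qquad∎$$

## References

- [AC03] D. Applegate and E. Cohen. Making intra-domain routing robust to changing and uncertain traffic demands: understanding fundamental tradeoffs. SIGCOMM 2003.
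- [ACFKR04] Y. Azar, E. Cohen, A. Fiat, H. Kaplan and H. Räcke. Optimal oblivious routing in polynomial time. *J. Comput. Syst. Sci.* 69(3):383–394, 2004.
- [EMPS16] A. Ene, G. Miller, J. Pachocki and A. Sidford. Routing under balance. STOC 2016, 598–611. arXiv:1603.09009.
- [FRT04] J. Fakcharoenphol, S. Rao and K. Talwar. A tight bound on approximating arbitrary metrics by tree metrics. *J. Comput. Syst. Sci.* 69(3), 2004.
- [GSS26] E. Galby, R. Sharma and B. van der Steenhoven. A polynomial Erdős–Pósa bound for Eulerian digraphs. arXiv:2611.06250, 2026.
- [HKLR07] M. T. Hajiaghayi, R. D. Kleinberg, T. Leighton and H. Räcke. Oblivious routing on node-capacitated and directed graphs. *ACM Trans. Algorithms* 3(4), 2007.
- [LP17] G. Last and M. Penrose. *Lectures on the Poisson Process.* Cambridge University Press, 2017.
- [MPX13] G. L. Miller, R. Peng and S. C. Xu. Parallel graph decompositions using random shifts. SPAA 2013.
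- [R08] H. Räcke. Optimal hierarchical decompositions for congestion minimization in networks. STOC 2008.
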